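# Sweeping the cd-index by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee showed that sweeping a hyperplane across a convex polytope splits its cd-index into nonnegative vertex contributions, given by a recursion over vertex figures. We prove this by writing down one function of the position of the hyperplane and computing its jump at a vertex. The only geometric input is the description of the faces of a hyperplane section. The existence of the cd-index is a conclusion of the argument, not an ingredient. We also give short proofs of Lee's partition theorem, his symmetric formula and his toric formulas.

## 1. The theorem

### Chains

All faces are nonempty. A *chain* of an $n$-dimensional convex polytope $P$ is a sequence of faces
$$C=(F_1\subsetneq\dots\subsetneq F_k=P),\qquad k\ge1 .$$
Its *foot* is $F_1$. Let $a,b$ be noncommuting variables, and put
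$$e=a-b,\qquad c=a+b,\qquad d=ab+ba .$$
Expanding shows that
$$c=e+2b,\qquad d=cb+be. \tag{1}$$

The *weight* of $C$ is $\operatorname{wt}(C)=u_0\cdots u_{n-1}$, where $u_i=b$ if $C$ has a face of dimension $i$, and $u_i=e$ otherwise. The weight of a set of chains is the sum of their weights. Let $\Psi(P)$ be the weight of the set of all chains. Thus $\Psi(\text{point})=1$ and $\Psi(\emptyset)=0$.

The coefficient in $\Psi(P)$ of the $ab$-word with $b$ in the positions $S$ is $\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_T=h_S$, where $f_T$ counts the chains whose proper faces have dimension set $T$. So $\Psi(P)$ is the usual $ab$-index. Written as a polynomial in $c$ and $d$, it is the *cd-index* $\Phi(P)$.

### Sweeps

Fix a linear *height* function $\ell$ taking distinct values on the vertices of $P$, and put $H_t=\{\ell=t\}$. For $n\ge1$ and a vertex $v$, choose a hyperplane $K_v$ strictly separating $v$ from the other vertices. Define
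$$Q_v=P\cap K_v,\qquad R_v=Q_v\cap H_{\ell(v)} .$$
No edge of $P$ is horizontal, so no vertex of the vertex figure $Q_v$ has height $\ell(v)$.

As in [L], we choose $K_v$ so that the vertices of $Q_v$ have distinct heights, and we sweep $Q_v$ by $\ell$ in turn. A generic choice works: if $v=0$ and $K_v=\{\lambda=1\}$, a tie between the edges to neighbours $p,q$ is the nontrivial linear condition $\ell(p)\lambda(q)=\ell(q)\lambda(p)$ on $\lambda$.

Put $\Phi_v(P)=1$ if $P$ is the point $v$. For $n\ge1$ put
$$\Phi_v(P)=d\,\Psi(R_v)+\sum_{\substack{w\in\operatorname{vert}Q_v\\ \ell(w)>\ell(v)}}c\,\Phi_w(Q_v). \tag{2}$$

**Theorem 1** (Lee [L, Theorem 2]). *For every convex polytope $P$ and every sweep as above,*
$$\Psi(P)=\sum_{v\in\operatorname{vert}P}\Phi_v(P).$$
*Each $\Phi_v(P)$, and hence $\Psi(P)$, is a polynomial in $c,d$ with nonnegative integer coefficients.*

Lee also realizes the words of $\Phi_v(P)$ as the weights of blocks in a partition of the chains. That statement is Theorem 2 below.

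### Previous proofs

The existence of the cd-index, for all Eulerian posets, is due to Fine and to Bayer and Klapper [BK]. I know of two routes to the recursion.

**Shelling and capping.** Stanley [S] proved nonnegativity for polytopes by a recursion dual to (2). He takes a Bruggesser–Mani line shelling [BM], caps the balls that arise to make spheres, and compares their cd-indices.

The shortest version I know is Karu's [K, §3]. He decomposes the codimension-one skeleton along a shelling, caps each piece, and recovers the cd-index from the skeleton. That calculation is brief because it rests on three earlier results:

- the pieces and their boundaries are shellable;
- the capped pieces are Eulerian;
- Eulerian posets have a cd-index.

The last result is needed beyond polytopes, since a capped piece need not be a polytope. Karu's main theorem, nonnegativity for all Gorenstein\* posets, uses sheaves.

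**Partitioning chains.** Lee [L] groups the faces of the complete truncation of $P$ into pre-blocks and merges these in two recursive steps. He maintains three invariants, checks that the merges are compatible, and then computes the contribution of each block.

Caster, Guyer and Samper [CGS] adapt this proof to the larger class of $S$-partitionable posets. Guyer and Waugh [GW] use the recursion of [CGS] to interpret the coefficients as numbers of paths in a tree.

### What is new

The statements proved here are known. The contribution is the proof of Theorem 1.

For $t$ not the height of a vertex, let $U(P,t)$ be the weight of the chains whose foot lies entirely above $H_t$. Define
$$\boxed{X(P,t)=U(P,t)-b\,\Psi(P\cap H_t).} \tag{3}$$
A direct count expresses the jump of $X$ at $v$ through the same function $X$ for $Q_v$. That identity is the recursion (2), and summing the jumps proves the theorem.

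Unlike the first route, this uses no shellings, capped complexes or existence theorem, and it does not use Euler's relation. Unlike the second, it constructs no blocks, so there are no invariants or compatibilities to check. I treat polytopes, as Lee does, and make no claim about the larger classes in [S, K, CGS].

Correcting the $ab$-index of a ball by a boundary term is an idea that appears in [K, §3] and [EK], building on Stanley's capping. Formula (3) is a dual form of that correction. In those papers the corrected index is understood by applying the existence theorem to the capped ball. The new step is to compute its jumps directly from the definition.

## 2. Proof of Theorem 1

### Sections

Suppose a hyperplane $H$ contains no vertex of $P$. The faces of $P\cap H$ are the nonempty sets $F\cap H$, where $F$ is a face of $P$. Such an $F$ has vertices on both sides of $H$, so $H$ meets its relative interior. Hence $\dim(F\cap H)=\dim F-1$, and $F$ is the smallest face containing $F\cap H$. This gives:

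> **(S)** Intersecting with $H$ is a bijection from the chains $C$ of $P$ whose foot meets $H$ to the chains of $P\cap H$, and $\operatorname{wt}(C)=e\operatorname{wt}(C\cap H)$.

Take $H=K_v$. The chains $D$ of $Q_v$ then correspond to the chains $D^v$ of $P$ whose foot $F$ strictly contains $v$. The foot of $D$ is a cross-section of the cone spanned by $F$ at $v$. Therefore:

> **(V)** The vertex $v$ is the lowest vertex of the foot of $D^v$, the highest, or neither, according as the foot of $D$ lies above $H_{\ell(v)}$, lies below it, or meets it.

Write $vD^v$ for the chain obtained by adjoining $\{v\}$ to $D^v$. These are exactly the chains with foot $\{v\}$, and
$$\operatorname{wt}(D^v)=e\operatorname{wt}(D),\qquad \operatorname{wt}(vD^v)=b\operatorname{wt}(D).$$

### The jump

**Lemma.** *Let $\dim P\ge1$, and let $v$ be a vertex of height $s$. As $t$ decreases past $s$, the function $X(P,t)$ changes by*
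$$c\,X(Q_v,s)+d\,\Psi(R_v).$$

*Proof.* Let $W^+$, $W^-$ and $W^0$ be the weights of the chains of $Q_v$ whose foot lies above, lies below, and meets $H_s$, respectively. By (3) and (S),
$$W^+=X(Q_v,s)+b\,\Psi(R_v),\qquad W^0=e\,\Psi(R_v).$$

As $t$ passes $s$, the sum $U(P,t)$ gains the chains whose foot has lowest vertex $v$. Those with foot $\{v\}$ have weight $b(W^++W^-+W^0)$. By (V), the others have weight $eW^+$.

Among the faces of positive dimension, $H_t$ starts to meet those with highest vertex $v$ and stops meeting those with lowest vertex $v$. By (S) and (V), $\Psi(P\cap H_t)$ therefore changes by $W^--W^+$.

Using (1), the change in $X$ is
$$
\begin{aligned}
b(W^++W^-+W^0)+eW^+-b(W^--W^+)
&=cW^++bW^0\\
&=c\,X(Q_v,s)+(cb+be)\,\Psi(R_v)\\
&=c\,X(Q_v,s)+d\,\Psi(R_v).\qquad\square
\end{aligned}
$$

### Summing the jumps

We prove by induction on $\dim P$ that
$$X(P,t)=\sum_{\ell(v)>t}\Phi_v(P). \tag{4}$$
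For a point, both sides are $1$ if the point is above $H_t$, and $0$ otherwise.

In positive dimension, $X(P,t)$ vanishes for large $t$ and is constant between consecutive vertex heights. By the Lemma and by (4) for $Q_v$, its jump at $v$ is the right side of (2). This proves (4).

When $H_t$ lies below $P$, we have $X(P,t)=\Psi(P)$. Hence $\Psi(P)=\sum_v\Phi_v(P)$. This equation and (2) show, by induction on dimension, that $\Phi_v(P)$ and $\Psi(P)$ are polynomials in $c,d$ with nonnegative integer coefficients. Theorem 1 is proved. $\blacksquare$

**Example.** Let a line cut a polygon, leaving $k$ vertices above it. The chains with foot above the line come from $k$ vertices, $2k$ vertex–edge pairs and $k-1$ edges. The section is a segment, with $\Psi=e+2b$. So
$$X=k\,be+2k\,bb+(k-1)\,eb-b(e+2b)=(k-1)\,d .$$
The top vertex contributes $0$, and each intermediate vertex contributes $d$.

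**Remark.** The proof also gives the nonrecursive formula
$$\Phi_v(P)=cW^++bW^0. \tag{5}$$
Thus $\Phi_v(P)$ depends only on the face lattice of $Q_v$ and on which edges at $v$ point upward. It does not depend on the auxiliary hyperplanes.

## 3. The partition

Theorem 1 did not need a partition. We now recover Lee's, so that his interpretation of $\Phi_v(P)$ is proved as well. The nonempty faces of the complete truncation correspond to the chains of $P$, so we work with chains.

If the foot of $C$ has positive dimension, let $\beta C$ and $\tau C$ be obtained by adjoining the lowest and the highest vertex of the foot, respectively. For a chain $D$ of $Q_v$, put
$$\gamma_v(D)=\{D^v,\ \beta(D^v),\ \tau(D^v)\}.$$
For a chain $E$ of $R_v$, let $D$ be the chain of $Q_v$ with section $E$, and put
$$\delta_v(E)=\gamma_v(\tau D)\cup\{vD^v\}.$$
Here $\operatorname{wt}(\tau D)=b\operatorname{wt}(E)$ and $\operatorname{wt}(vD^v)=be\operatorname{wt}(E)$. So (1) gives, for all chains $D$ of $Q_v$ and $E$ of $R_v$,
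$$\operatorname{wt}\gamma_v(D)=c\operatorname{wt}(D),\qquad \operatorname{wt}\delta_v(E)=d\operatorname{wt}(E). \tag{6}$$
Extend $\gamma_v$ and $\delta_v$ to sets of chains by taking unions.

A point has one block, consisting of its only chain. In positive dimension, the *blocks of $P$ at $v$* are:

- the sets $\gamma_v(B)$, where $B$ is a block of $Q_v$ at a vertex higher than $v$;
- the sets $\delta_v(B)$, where $B$ is a block of $R_v$, for any fixed sweep of $R_v$.

These are Lee's blocks. The maps $\beta$ and $\tau$ give his bottom and top faces, and $\gamma_v$ and $\delta_v$ give his pre-blocks of sizes three and four.

**Theorem 2** ([L, Theorem 1 and Corollary 1]). *The blocks partition the chains of $P$. The weight of each block is a single cd-word, and the blocks at $v$ have total weight $\Phi_v(P)$.*

*Proof.* Define the *owner* of a chain to be the lowest vertex of its foot, except that a chain of the form $\tau C$ has the same owner as $C$. We show by induction on dimension that the blocks at $v$ partition the chains owned by $v$. This is clear for a point.

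Let $\dim P\ge1$ and $H=H_{\ell(v)}$. Every chain either belongs to a unique triple $\{C,\beta C,\tau C\}$, or begins with a vertex that is neither lowest nor highest in the next face. By (V), the set of chains owned by $v$ is therefore the disjoint union of

1. the triples $\gamma_v(D)$, for chains $D$ of $Q_v$ with foot above $H$;
2. the singletons $\{vD^v\}$, for chains $D$ of $Q_v$ whose foot meets $H$.

By the definition of owner, the chains of $Q_v$ with foot above $H$ fall into two disjoint classes. The first consists of all chains owned by vertices above $H$. The second consists of all chains $\tau D$ such that the foot of $D$ meets $H$.

The triples from the second class pair with the singletons to form the sets $\delta_v(E)$. Hence the set of chains owned by $v$ is
$$\bigsqcup_{\substack{D\text{ a chain of }Q_v\\ \text{with owner above }H}}\gamma_v(D)\quad\sqcup\quad\bigsqcup_{E\text{ a chain of }R_v}\delta_v(E).$$
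The induction hypothesis for $Q_v$ and $R_v$ now gives the partition. Both assertions about weights follow by induction from (6) and (2). $\blacksquare$

## 4. The symmetric and toric formulas

### The symmetric formula

**Corollary 3** ([L, Theorem 3]). *Let $\dim P\ge1$. The average of the contributions of $v$ for $\ell$ and for $-\ell$ is*
$$\tfrac12\bigl[c\,\Phi(Q_v)+(2d-c^2)\,\Phi(R_v)\bigr].$$
*These averages have nonnegative coefficients and sum to $\Phi(P)$.*

*Proof.* Reversing the sweep exchanges $W^+$ and $W^-$. By (5), the two contributions add up to
$$c(W^++W^-)+2bW^0=c\,\Psi(Q_v)-eW^0=c\,\Psi(Q_v)-e^2\,\Psi(R_v).$$
Now use $e^2=c^2-2d$ and Theorem 1. $\square$

### The toric formulas

The toric $h$-polynomial $h(\partial P,x)=\sum_i h_ix^{n-i}$ of an $n$-polytope is defined by
$$h(\partial P,x)=(x-1)^n+\sum_{G\subsetneq P}g(\partial G,x)\,(x-1)^{n-1-\dim G}. \tag{7}$$
The sum is over nonempty proper faces, and $g(\partial P,x)=\sum_{i\le n/2}(h_i-h_{i-1})x^i$, with $h_{-1}=0$.

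Let $V_n$ be a copy of the space of polynomials of degree at most $n$. For $p\in V_n$, let $g_p=\sum_i g_ix^i$ be the part of $(1-x)p$ of degree at most $\lfloor n/2\rfloor$. Define linear maps $V_n\to V_{n+1}$, written on the right, by
$$p\cdot e=(x-1)p,\qquad p\cdot b=g_p .$$
Since $e$ and $b$ freely generate $\mathbb Z\langle a,b\rangle$, this defines a right action on $\bigoplus_n V_n$.

Suppose $p\in V_n$ is *symmetric*, meaning $x^np(1/x)=p$. Then $(1-x)p=g_p(x)-x^{n+1}g_p(1/x)$, so (1) gives
$$p\cdot c=g_p(x)+x^{n+1}g_p(1/x). \tag{8}$$
This agrees with $g_p$ in degrees at most $\lfloor (n+1)/2\rfloor$. Hence $p\cdot cb$ is the part of $(1-x)g_p$ in those degrees. Adding $p\cdot be=(x-1)g_p$ gives
$$p\cdot d=\begin{cases}g_{n/2}\,x^{n/2+1}&\text{if $n$ is even},\\ 0&\text{if $n$ is odd}.\end{cases} \tag{9}$$
Formulas (8) and (9) are Lee's operators $c$ and $d$. Both preserve symmetry.

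Let $P^*$ denote the dual polytope, and let $\operatorname{rev}$ reverse every word of a polynomial. With $1\in V_0$, put $h_v(\partial P^*)=1\cdot\operatorname{rev}\Phi_v(P)$.

**Corollary 4** ([L, Theorems 4–6]; the first identity also follows from Bayer and Ehrenborg [BE]). *We have*
$$h(\partial P)=1\cdot\Phi(P),\qquad h(\partial P^*)=\sum_v h_v(\partial P^*).$$
*For $\dim P\ge1$,*
$$h_v(\partial P^*)=h(\partial R_v^*)\cdot d+\sum_{\substack{w\in\operatorname{vert}Q_v\\ \ell(w)>\ell(v)}}h_w(\partial Q_v^*)\cdot c$$
*and*
$$h(\partial P^*)=\tfrac12\sum_v\bigl[h(\partial Q_v^*)\cdot c+h(\partial R_v^*)\cdot(2d-c^2)\bigr].$$
*Terms involving an empty $R_v$ are zero.*

*Proof.* Sorting chains by their largest proper face gives
$$\Psi(P)=e^n+\sum_{G\subsetneq P}\Psi(G)\,b\,e^{\,n-1-\dim G}.$$
Apply both sides to $1\in V_0$. By induction, $1\cdot\Psi(G)=h(\partial G,x)$. This polynomial is symmetric by Theorem 1, (8) and (9), so $1\cdot\Psi(G)b=g(\partial G,x)$. The right side is therefore (7), which proves the first identity.

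Duality reverses the face lattice, so $\Psi(P^*)=\operatorname{rev}\Psi(P)$. The remaining identities follow by reversing the words in Theorem 1, in (2) and in Corollary 3, and applying the results to $1$. $\square$
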